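\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\supp}{\operatorname{supp}}

\title{On the constant in the sub-Gaussian comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the domination of sub-Gaussian random vectors by Gaussian ones in convex order.
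A universal multiple of a standard Gaussian vector is known to dominate every $1$-sub-Gaussian vector, in every dimension, and the smallest such multiple is an open problem.
Our main result is that $2\cos(\pi/7)<1.802$ suffices.
The best previous bound we know is $\pi/\sqrt2\approx2.221$, and the optimal constant is at least $1.328$.
We thus remove almost half of the gap, but we do not identify the optimal constant.
The proof reveals a random index in stages, while the vectors attached to the index are redistributed as a martingale.
Each stage is chosen by convexifying a penalized optimal transport value.
The first-order sensitivity of this value, tested against Gaussian shifts, controls the cost of every stage.
\medskip

\noindent{\em Keywords}: sub-Gaussian vectors, convex order, majorizing measures, optimal transport, sensitivity analysis, localization.
\end{abstract}

\section{Introduction}

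Comparison with a Gaussian model is one of the basic tools of high-dimensional probability.
Gaussian quantities can often be computed, whereas for a general random vector one may only have bounds on its one-dimensional projections.
A comparison theorem turns such bounds into estimates for norms, suprema and other nonlinear statistics.
Its constant enters each of these estimates, so it matters how small the constant can be.

In this paper, a random vector $X$ in $\R^d$ is called \emph{sub-Gaussian} if
\begin{equation}\label{eq-sg}
\E[e^{\la v,X\ra}]\le e^{|v|^2/2}\qquad\text{for all }v\in\R^d .
\end{equation}
Let $G$ be a standard Gaussian vector in $\R^d$.
It follows from the majorizing measure theorem of \citet{talagrand87} that $\E[\|X\|]\le C\,\E[\|G\|]$ for every norm, with a universal constant $C$.
Building on \citet{liu25}, \citet{vanhandel25} extended this to all convex functions: for a universal $c$,
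\begin{equation}\label{eq-comp}
\E[F(X)]\le\E[F(cG)]\qquad\text{for every convex }F:\R^d\to\R .
\end{equation}
A short proof was given by \citet{songtalagrand26}, and the result is a main ingredient in the solution of Talagrand's convexity problem by \citet{hua26}.
We write $c_\star$ for the smallest $c$ such that \eqref{eq-comp} holds for all $d$ and all sub-Gaussian $X$.

The problem of finding $c_\star$ has been approached from both sides.
In dimension one, \citet{zhang26} showed that the best constant is $\sqrt{\pi/2}$, and observed that it is larger in dimension two.
The one-dimensional problem under a tail condition was solved by \citet{davispower26}.
In general dimension, \citet{khribch26} proved
\[
1.328\le c_\star\le2\sqrt2 ,
\]
and the upper bound is improved to $\pi/\sqrt2$ in \citet[Corollary 2.4]{mmse26}.
These two works are the closest to ours.
Both use the integrated error of estimating a random vector from observations in Gaussian noise.
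In Theorem \ref{thm-main} we show that
\begin{equation}\label{eq-kappa}
c_\star\le\kappa:=2\cos(\pi/7)=1.8019\ldots
\end{equation}
This falls short of determining $c_\star$, and we have no reason to think that $\kappa$ is optimal.

We now describe the argument.
As in \citet{vanhandel25}, the problem reduces to a random index $J$ with a prescribed law $p$, and to vectors $y_1,\dots,y_N\in\R^d$.
We have to compare $\E[\la X,y_J\ra]$ with the largest correlation $W(p,y)$ that a Gaussian vector can have with $y_J$.
To do so, we reveal $J$ in stages, indexed by a decreasing scale $\theta$.
Suppose that a stage discloses information $I$ and moves the conditional mean of $y_J$ by $\Delta M$.
Condition \eqref{eq-sg} allows us to charge this stage
\begin{equation}\label{eq-charge}
\theta I+\frac{\E[|\Delta M|^2]}{2\theta},
\end{equation}
and the sum of the charges bounds $\E[\la X,y_J\ra]$.
The aim is to design stages whose charge is at most $\kappa$ times the amount by which they decrease $W$.

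Our construction has two features.
First, the observations are not prescribed in advance.
They are selected by a variational problem which involves $W$ itself.
Second, the vectors $y_i$ may change from stage to stage, provided that the products $p_iy_i$ form martingales.
This leaves $\E[\la X,y_J\ra]$ unchanged, because that quantity is linear in $(p_iy_i)_i$, but it can decrease $W$.
Both choices are made at once by passing to the convex envelope of
\[
W(p,y)+\theta\sum_ip_i\log p_i+\frac{1}{2(\kappa-1)\theta}\sum_ip_i|y_i|^2
\]
in the variables $(p_i,p_iy_i)_i$.
Where this function touches its envelope, it lies above its tangent plane.
We test this inequality against the laws obtained by shifting the Gaussian vector.
Together with log-concavity, the test yields Proposition \ref{prop-joint}, which bounds the movement of the conditional mean of $y_J$ jointly with that of the Gaussian vector.
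The constant $\kappa$ comes from this joint bound.

Several ingredients are borrowed.
Bounding a sub-Gaussian correlation by mutual information goes back to \citet{russozou20} and \citet{xuraginsky17}.
The summation over scales in Lemma \ref{lem-sum} is the one used by \citet{khribch26}, with their Gaussian observations replaced by general ones.
Decomposing a measure along a martingale, at a controlled entropy cost, is the principle of the localization schemes of \citet{eldan13,eldan20}.
Choosing an observation by convexification is familiar from \citet{aumann95} and \citet{kamenica11}.
To our knowledge, the redistribution of the vectors and the resulting joint bound are new.

Section \ref{sec-pre} fixes the notation and introduces the transport value.
Section \ref{sec-tools} studies its sensitivity and defines the stages.
The main results, their extensions and the strategy of the proof are stated in Section \ref{sec-main}.
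The proofs are in Section \ref{sec-proofs}, apart from some standard arguments collected in Section \ref{sec-aux}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

We use $|\cdot|$ and $\la\cdot,\cdot\ra$ for the Euclidean norm and scalar product, and put $\|Z\|_2=\E[|Z|^2]^{1/2}$.
We write $X\cx Z$ if $\E[F(X)]\le\E[F(Z)]$ for all convex $F:\R^d\to\R$.
For probability vectors $p,q$ on $\{1,\dots,N\}$, the notation $q\ll p$ means $\supp q\subseteq\supp p$.
In this case the relative entropy is $H(q|p)=\sum_iq_i\log(q_i/p_i)$.

The number $\kappa$ in \eqref{eq-kappa} is the largest root of $\kappa^3-\kappa^2-2\kappa+1=0$.
We set $a=\kappa-1$.
The equation then reads $a+\kappa=a\kappa^2$, and we use it in the two forms
\begin{equation}\label{eq-alg}
1+\frac{\kappa}{a}=\kappa^2,\qquad \frac1{a\kappa}+\frac1{\kappa^2}=1 .
\end{equation}
We also note that $1<2a<\kappa<2$.

\subsection{Semi-discrete optimal transport}

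We fix $N,d\ge1$ and $\varepsilon>0$.
A \emph{configuration} is a pair $(p,y)$, where $p$ is a probability vector on $\{1,\dots,N\}$ and $y=(y_1,\dots,y_N)\in(\R^d)^N$.
The values of $y$ outside $S=\supp p$ play no role.
For $\varphi\in\R^S$, let
\[
f_{y,\varphi}(z)=\varepsilon\log\sum_{i\in S}\exp\Big(\frac{\la y_i,z\ra-\varphi_i}{\varepsilon}\Big),\qquad z\in\R^d,
\]
and define
\begin{equation}\label{eq-W}
W(p,y)=\inf_{\varphi\in\R^S}\Big\{\E[f_{y,\varphi}(G)]+\sum_{i\in S}p_i\varphi_i\Big\}.
\end{equation}
This is the dual form of entropic optimal transport between $G$ and the points $y_i$ with weights $p_i$, see \citet{peyrecuturi19}.
We only use the formula \eqref{eq-W}.
The parameter $\varepsilon$ provides smoothness, and it tends to zero at the very end.
The weights
\[
\pi_i(z)=\exp\Big(\frac{\la y_i,z\ra-\varphi_i-f_{y,\varphi}(z)}{\varepsilon}\Big),\qquad i\in S,
\]
sum to one.
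They are log-concave in $z$, because $f_{y,\varphi}$ is convex.
The proof of the next lemma is in Section \ref{sec-aux}.

\begin{lem}\label{lem-W}
Let $(p,y)$ be a configuration with support $S$.
\begin{enumerate}[(i)]
\item We have $W(p,y)\ge0$, and $W(p,y+e)=W(p,y)$ for $e\in\R^d$, where $y+e=(y_i+e)_i$.
\item The infimum in \eqref{eq-W} is attained. A vector $\varphi$ attains it if and only if $\E[\pi_i(G)]=p_i$ for all $i\in S$.
\item If $(q,y')$ is a configuration with $q\ll p$, then $W(q,y')\le\E[f_{y',\varphi}(G)]+\sum_iq_i\varphi_i$ for all $\varphi\in\R^S$. Here the sum defining $f_{y',\varphi}$ runs over $S$.
\end{enumerate}
\end{lem}

Whenever a configuration $(p,y)$ is under discussion, $\varphi$ denotes a minimizer in \eqref{eq-W}.
We then write $f=f_{y,\varphi}$ and introduce the \emph{barycentres}
\[
g_i=\frac{1}{p_i}\E[\pi_i(G)G],\qquad i\in S.
\]
For $q\ll p$ we put
\[
\bar y(q)=\sum_iq_iy_i,\qquad \bar g(q)=\sum_iq_ig_i .
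\]

\section{Some tools from convex analysis}\label{sec-tools}

\subsection{Sensitivity of the transport value}

Fix a configuration $(p,y)$.
For another configuration $(q,y')$ with $q\ll p$, we define
\begin{equation}\label{eq-D}
D(q,y')=\E[f(G)]+\sum_iq_i\varphi_i+\sum_iq_i\la g_i,y_i'-y_i\ra-W(q,y').
\end{equation}
This is the amount by which $W(q,y')$ falls below its first-order expansion at $(p,y)$ in the variables $(q_i,q_iy_i')_i$.
By Lemma \ref{lem-W}(i),
\begin{equation}\label{eq-Dshift}
D(q,y'+e)=D(q,y')+\la e,\bar g(q)\ra,\qquad e\in\R^d .
\end{equation}

The perturbations of $p$ that we need come from shifting $G$.
For $b\in\R^d$, set
\[
q_i^b=\E[\pi_i(G+b)],\qquad u(b)=\E[f(G+b)]-\E[f(G)]-\la b,\bar y(p)\ra .
\]
Then $q^b$ is a probability vector with support $S$, and $q^0=p$.
The function $u$ is smooth, with $u(0)=0$ and $\nabla u(b)=\bar y(q^b)-\bar y(p)$.

\begin{prop}\label{prop-shift}
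For all $b\in\R^d$ and $q\ll p$,
\begin{align}
D(q,y)&\ge\la b,\bar y(q)-\bar y(p)\ra-u(b),\label{eq-s1}\\
D(q^b,y)&=\la b,\nabla u(b)\ra-u(b),\label{eq-s2}\\
H(q^b|p)&\le\la b,\bar g(q^b)\ra-\tfrac12|\bar g(q^b)|^2.\label{eq-s3}
\end{align}
\end{prop}

\begin{proof}
Let $\varphi_i^b=\varphi_i-\la y_i,b\ra$, so that $f_{y,\varphi^b}(z)=f(z+b)$.
Lemma \ref{lem-W}(iii) gives
\[
W(q,y)\le\E[f(G+b)]+\sum_iq_i\varphi_i-\la b,\bar y(q)\ra,
\]
which is \eqref{eq-s1}.
The weights associated with $\varphi^b$ are $\pi_i(\cdot+b)$.
By Lemma \ref{lem-W}(ii), equality therefore holds for $q=q^b$.
This proves \eqref{eq-s2}.

For \eqref{eq-s3}, put $\ell_i(b)=\log q_i^b$.
Convolutions of log-concave functions are log-concave \citep{prekopa73}, so $\ell_i$ is concave.
On the other hand,
\[
\ell_i(b)+\tfrac12|b|^2=\log\E[\pi_i(G)e^{\la b,G\ra}]
\]
is convex in $b$.
The same formula shows that $\nabla\ell_i(0)=g_i$.
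Hence, for every $t\in\R^d$,
\[
\ell_i(b)+\la\nabla\ell_i(b),t-b\ra-\tfrac12|t-b|^2\le\ell_i(t)\le\ell_i(0)+\la t,g_i\ra .
\]
We multiply by $q_i^b$ and sum over $i$.
Since $\sum_iq_i^b\nabla\ell_i(b)=\nabla\sum_iq_i^b=0$, we obtain
\[
H(q^b|p)=\sum_iq_i^b\big(\ell_i(b)-\ell_i(0)\big)\le\la t,\bar g(q^b)\ra+\tfrac12|t-b|^2 .
\]
The choice $t=b-\bar g(q^b)$ gives \eqref{eq-s3}.
\end{proof}

\subsection{Splittings and stable configurations}

\begin{defn}[Splitting]
A \emph{splitting} of $(p,y)$ is a random configuration $(q,y')$, taking finitely many values, such that
\begin{equation}\label{eq-split}
\E[q_i]=p_i\quad\text{and}\quad\E[q_iy_i']=p_iy_i\qquad\text{for all }i .
\end{equation}
\end{defn}

Every splitting satisfies $q\ll p$ almost surely.
We attach to it the four quantities
\begin{align*}
I&=\E[H(q|p)], & V&=\E\Big[\sum_iq_i|y_i'-y_i|^2\Big],\\
\Delta&=W(p,y)-\E[W(q,y')], & Q&=\E\Big[\Big|\sum_iq_iy_i'-\sum_ip_iy_i\Big|^2\Big].
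\end{align*}
From \eqref{eq-D} and \eqref{eq-split} we see that
\begin{equation}\label{eq-ED}
\E[D(q,y')]=\Delta .
\end{equation}
For $\theta>0$, let
\[
\Phi_\theta(p,y)=W(p,y)+\theta\sum_ip_i\log p_i+\frac1{2a\theta}\sum_ip_i|y_i|^2 .
\]
Using \eqref{eq-split} again, every splitting satisfies
\begin{equation}\label{eq-Phi}
\E[\Phi_\theta(q,y')]-\Phi_\theta(p,y)=\theta I+\frac{V}{2a\theta}-\Delta .
\end{equation}

\begin{defn}[Stability]
A configuration $(p,y)$ is \emph{$\theta$-stable} if $\E[\Phi_\theta(q,y')]\ge\Phi_\theta(p,y)$ for all its splittings.
\end{defn}

In the coordinates $(p_i,p_iy_i)_i$, the stable configurations are the points where $\Phi_\theta$ equals its convex envelope.
The following existence result is proved by compactness in Section \ref{sec-aux}.

\begin{prop}\label{prop-exist}
For each $\theta>0$, every configuration has a splitting all of whose values are $\theta$-stable and which satisfies
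\begin{equation}\label{eq-opt}
\theta I+\frac{V}{2a\theta}\le\Delta .
\end{equation}
\end{prop}

We next express stability as a bound on the remainder $D$.

\begin{prop}\label{prop-tangent}
Let $(p,y)$ be $\theta$-stable.
For every configuration $(q,y')$ with $q\ll p$, writing $v=\sum_iq_i(y_i'-y_i)$, we have
\begin{equation}\label{eq-tangent}
D(q,y')+\frac{|v-a\theta\bar g(q)|^2}{2a\theta}\le\theta H(q|p)+\frac1{2a\theta}\sum_iq_i|y_i'-y_i|^2 .
\end{equation}
\end{prop}

\begin{proof}
We use the coordinates $(q_i,m_i)_{i\in S}$, with $m_i=q_iy_i'$, on the affine space where $\sum_{i\in S}q_i=1$.
The point representing $(p,y)$ is interior to the set of configurations in this space.
The convex envelope of $\Phi_\theta$ is finite on this set and equals $\Phi_\theta$ at $(p,y)$.
Hence there is an affine function $T\le\Phi_\theta$ with equality at $(p,y)$.

Let $\Psi$ be obtained from $\Phi_\theta$ by replacing $W(q,y')$ with $\E[f_{y',\varphi}(G)]+\sum_iq_i\varphi_i$.
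It is smooth near $(p,y)$.
By Lemma \ref{lem-W}(iii), we have $T\le\Phi_\theta\le\Psi$, with equalities at $(p,y)$.
Thus $T$ is the tangent plane of $\Psi$ at this point.

At $y'=y$, the gradient of $\E[f_{y',\varphi}(G)]$ in $y_i'$ is $p_ig_i$.
The first-order variation of $m_i/q_i$ is $q_i(y_i'-y_i)/p_i$.
We deduce that
\begin{align*}
T={}&\E[f(G)]+\sum_iq_i\varphi_i+\sum_iq_i\la g_i,y_i'-y_i\ra\\
&+\theta\sum_iq_i\log p_i+\frac1{2a\theta}\sum_iq_i\big(|y_i'|^2-|y_i'-y_i|^2\big).
\end{align*}
The inequality $T\le\Phi_\theta$ now reads
\[
D(q,y')\le\theta H(q|p)+\frac1{2a\theta}\sum_iq_i|y_i'-y_i|^2 .
\]
We apply it with $y'+e$ in place of $y'$.
By \eqref{eq-Dshift}, this gives
\[
D(q,y')+\la e,\bar g(q)\ra-\frac{2\la e,v\ra+|e|^2}{2a\theta}\le\theta H(q|p)+\frac1{2a\theta}\sum_iq_i|y_i'-y_i|^2 .
\]
Taking $e=a\theta\bar g(q)-v$ proves \eqref{eq-tangent}.
\end{proof}

Combining Propositions \ref{prop-shift} and \ref{prop-tangent}, we obtain the joint bound announced in the introduction.

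\begin{prop}\label{prop-joint}
If $(p,y)$ is $\theta$-stable, then for every $q\ll p$,
\begin{equation}\label{eq-joint}
\frac{\kappa}{\theta^2}|\bar y(q)-\bar y(p)|^2+a|\bar g(q)|^2\le2H(q|p).
\end{equation}
In particular,
\begin{equation}\label{eq-var}
\sum_ip_i|y_i-\bar y(p)|^2\le2\theta^2\log N .
\end{equation}
\end{prop}

\begin{proof}
With $y'=y$, inequality \eqref{eq-tangent} becomes
\begin{equation}\label{eq-frozen}
D(q,y)+\frac{a\theta}{2}|\bar g(q)|^2\le\theta H(q|p).
\end{equation}
We take $q=q^b$ and use \eqref{eq-s2} and \eqref{eq-s3}.
Since $1+a=\kappa$, we find
\[
\la b,\nabla u(b)\ra-u(b)\le\theta\la b,\bar g(q^b)\ra-\frac{\kappa\theta}{2}|\bar g(q^b)|^2\le\frac{\theta|b|^2}{2\kappa}.
\]
Applied to $rb$ with $r>0$, this says that the derivative of $r\mapsto u(rb)/r$ is at most $\theta|b|^2/(2\kappa)$.
As $u(0)=0$ and $\nabla u(0)=0$, this function tends to zero as $r\downarrow0$.
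Therefore $u(b)\le\theta|b|^2/(2\kappa)$ for all $b$.
Optimizing over $b$ in \eqref{eq-s1} yields
\[
D(q,y)\ge\frac{\kappa}{2\theta}|\bar y(q)-\bar y(p)|^2 ,
\]
and \eqref{eq-joint} follows from \eqref{eq-frozen}.

When $q$ is the point mass at $i\in S$, inequality \eqref{eq-joint} implies $|y_i-\bar y(p)|^2\le2\theta^2\log(1/p_i)$.
Averaging over $i$ gives \eqref{eq-var}.
\end{proof}

\section{Comparison in convex order}\label{sec-main}

\subsection{Main results}

We first state the comparison for an index with a prescribed law.
The proofs of both theorems are given in Section \ref{sec-proofs}.

\begin{thm}\label{thm-index}
Let $(p,y)$ be a configuration, and let $x_1,\dots,x_N\in\R^d$ satisfy
\begin{equation}\label{eq-xsg}
\sum_ip_ie^{\la v,x_i\ra}\le e^{|v|^2/2}\qquad\text{for all }v\in\R^d .
\end{equation}
Then, for every value of $\varepsilon>0$ in \eqref{eq-W},
\[
\sum_ip_i\la x_i,y_i\ra\le\kappa\,W(p,y).
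\]
\end{thm}

\begin{thm}\label{thm-main}
In every dimension, every random vector $X$ satisfying \eqref{eq-sg} satisfies
\[
X\cx2\cos(\pi/7)\,G .
\]
\end{thm}

\begin{rmk}
Together with the lower bound of \citet{khribch26}, Theorem \ref{thm-main} gives
\[
1.328\le c_\star<1.802 .
\]
The value of $c_\star$ within this interval remains open.
\end{rmk}

\begin{exam}
Let $T\subset\R^d$ be a nonempty finite set, and let $(m_t)_{t\in T}$ be real numbers.
Every sub-Gaussian $X$ satisfies
\[
\E\Big[\max_{t\in T}\{\la t,X\ra+m_t\}\Big]\le\E\Big[\max_{t\in T}\{\kappa\la t,G\ra+m_t\}\Big].
\]
For $m=0$, this is Talagrand's comparison theorem for linear processes, with the constant $\kappa$.
Theorem \ref{thm-main} also gives $\E[\|X\|^r]^{1/r}\le\kappa\,\E[\|G\|^r]^{1/r}$ for every norm and every $r\ge1$.
\end{exam}

\begin{exam}
The constant does not accumulate over time.
Let $X_1,\dots,X_n$ be adapted to a filtration $(\cF_k)_{k=0}^n$, and suppose that \eqref{eq-sg} holds for $X_k$ conditionally on $\cF_{k-1}$.
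Put $S_k=X_1+\dots+X_k$, and let $F_0,\dots,F_n$ be convex Lipschitz payoffs.
The value functions
\[
U_n=F_n,\qquad U_k(s)=\max\{F_k(s),\E[U_{k+1}(s+\kappa G)]\}
\]
are convex and Lipschitz.
Applying Theorem \ref{thm-main} to the conditional laws shows that $U_k(S_k)$ is a supermartingale.
Hence $\E[F_\tau(S_\tau)]\le U_0(0)$ for every stopping time $\tau\le n$.
The right-hand side is the optimal stopping value for a random walk with steps $\kappa G$.
\end{exam}

\subsection{Extensions and further results}

\subsubsection*{General variance proxies}
Suppose that $\E[e^{\la v,X\ra}]\le e^{\la v,\Sigma v\ra/2}$ for all $v$, where $\Sigma$ is positive semidefinite.
Then $X$ lies in the range of $\Sigma$ almost surely.
Its image under the pseudo-inverse of $\Sigma^{1/2}$ satisfies \eqref{eq-sg}, so $X\cx\kappa\Sigma^{1/2}G$.

\subsubsection*{Tail conditions}
The theorem of \citet{vanhandel25} is stated for centred vectors with $\mathbb P(|\la v,X\ra|>t)\le2e^{-t^2/2}$ for all unit vectors $v$ and all $t\ge0$.
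For such vectors, $X/\tau_0$ satisfies \eqref{eq-sg}, with a numerical constant $\tau_0\approx1.877$ \citep[Section 2.1]{khribch26}.
Hence $X\cx3.39\,G$ under the tail condition.

\subsubsection*{Sums of Gaussian vectors}
By \citet[Theorem 1.1]{hua26}, every $Z\cx G$ has the law of a sum of three standard Gaussian vectors, which need not be independent.
A sub-Gaussian vector therefore has the law of $\kappa(G_1+G_2+G_3)$ for suitable standard Gaussian vectors $G_1,G_2,G_3$.

\subsection{A general strategy of the proof}

The next lemma justifies the charge \eqref{eq-charge}.
It is the only place in the proof of Theorem \ref{thm-index} where the sub-Gaussian assumption is used.
It then remains to bound the charge of each stage by a multiple of $\Delta$, and this is done in Lemma \ref{lem-step}.

\begin{lem}\label{lem-sum}
Let $(p^k,y^k)_{k=0}^n$ be a sequence of finitely valued random configurations with $(p^0,y^0)=(p,y)$.
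Suppose that, conditionally on the past, each is a splitting of its predecessor.
Set
\[
M^k=\sum_ip_i^ky_i^k,\qquad I_k=\E[H(p^k|p^{k-1})],\qquad Q_k=\E[|M^k-M^{k-1}|^2].
\]
If $x$ satisfies \eqref{eq-xsg} and $\lambda_1\ge\dots\ge\lambda_n>0$ are constants, then
\[
\sum_ip_i\la x_i,y_i\ra\le\sum_{k=1}^n\Big(\lambda_kI_k+\frac{Q_k}{2\lambda_k}\Big)+\max_i|x_i|\;\E\Big[\sum_ip_i^n|y_i^n-M^n|^2\Big]^{1/2}.
\]
\end{lem}

\begin{proof}
The processes $p^k$, $p_i^ky_i^k$, $M^k$ and $\xi^k=\sum_ip_i^kx_i$ are martingales.
By Jensen's inequality and \eqref{eq-xsg},
\[
\la v,\xi^k\ra-H(p^k|p)\le\log\sum_ip_ie^{\la v,x_i\ra}\le\tfrac12|v|^2 .
\]
Taking $v=\xi^k$ gives $|\xi^k|^2\le2H(p^k|p)$.
In particular, $\xi^0=0$.
Martingale increments are orthogonal, and $\E[H(p^k|p)]=I_1+\dots+I_k$.
Hence
\[
\sum_{j=1}^k\tfrac12\|\xi^j-\xi^{j-1}\|_2^2\le\sum_{j=1}^kI_j,\qquad k=1,\dots,n .
\]
We multiply by $\lambda_k-\lambda_{k+1}\ge0$, where $\lambda_{n+1}=0$, and sum over $k$ to get
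\[
\sum_{k=1}^n\frac{\lambda_k}{2}\|\xi^k-\xi^{k-1}\|_2^2\le\sum_{k=1}^n\lambda_kI_k .
\]
It follows that
\[
\E[\la\xi^n,M^n\ra]=\sum_{k=1}^n\E[\la\xi^k-\xi^{k-1},M^k-M^{k-1}\ra]\le\sum_{k=1}^n\Big(\lambda_kI_k+\frac{Q_k}{2\lambda_k}\Big).
\]
Finally,
\[
\sum_ip_i\la x_i,y_i\ra=\E\Big[\sum_ip_i^n\la x_i,y_i^n\ra\Big]=\E[\la\xi^n,M^n\ra]+\E\Big[\sum_ip_i^n\la x_i,y_i^n-M^n\ra\Big],
\]
and the Cauchy--Schwarz inequality bounds the last term.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

We begin with the estimate for one stage, in which the scale decreases from $\theta$ to $\theta/(1+\delta)$.

\begin{lem}\label{lem-step}
Let $\delta\in(0,1]$, and let $(p,y)$ be $\theta$-stable.
Suppose that a splitting of $(p,y)$ satisfies \eqref{eq-opt} with $\theta/(1+\delta)$ in place of $\theta$.
Then
\[
\theta I+\frac{Q}{2\theta}\le(\kappa+5\sqrt\delta)\,\Delta .
\]
\end{lem}

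\begin{proof}
Let $(q,y')$ be the splitting and let $v=\sum_iq_i(y_i'-y_i)$.
We write
\[
\alpha=\frac{\|\bar y(q)-\bar y(p)\|_2}{\theta},\qquad\beta=\frac{\|v\|_2}{\theta},\qquad\gamma=\|\bar g(q)\|_2,\qquad\eta=\frac{\Delta}{\theta}.
\]
The triangle inequality gives $Q\le\theta^2(\alpha+\beta)^2$.

The assumption on the splitting implies $\Delta\ge0$ and
\begin{equation}\label{eq-step0}
\theta I+\frac{V}{2a\theta}\le(1+\delta)\Delta .
\end{equation}
Since $\|v\|_2^2\le V$ by Jensen's inequality, we obtain
\begin{equation}\label{eq-step1}
2I+\frac{\beta^2}{a}\le2(1+\delta)\eta .
\end{equation}

Next, we take expectations in \eqref{eq-tangent}.
By \eqref{eq-ED} and \eqref{eq-step0},
\[
\frac{\|v-a\theta\bar g(q)\|_2^2}{2a\theta}\le\theta I+\frac{V}{2a\theta}-\Delta\le\delta\Delta .
\]
Thus $\beta-a\gamma\le\sqrt{2a\delta\eta}$.
Moreover, $\beta\le\sqrt{4a\eta}$ by \eqref{eq-step1}.
It follows that
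\[
\frac{\beta^2}{a}-a\gamma^2\le\frac{2\beta}{a}(\beta-a\gamma)^+\le4\sqrt{2\delta}\,\eta\le6\sqrt\delta\,\eta .
\]
Taking expectations in \eqref{eq-joint} gives $\kappa\alpha^2+a\gamma^2\le2I$, and so
\begin{equation}\label{eq-step2}
\kappa\alpha^2+\frac{\beta^2}{a}\le2I+6\sqrt\delta\,\eta .
\end{equation}

We now use both identities in \eqref{eq-alg}.
By the Cauchy--Schwarz inequality and \eqref{eq-step2},
\[
(\alpha+\beta)^2\le a\kappa\alpha^2+\kappa^2\beta^2=a\Big(\kappa\alpha^2+\frac{\beta^2}{a}\Big)+\frac{\kappa\beta^2}{a}\le2aI+\frac{\kappa\beta^2}{a}+6\sqrt\delta\,\eta .
\]
Adding $2I$ and applying \eqref{eq-step1}, we arrive at
\[
2I+(\alpha+\beta)^2\le\kappa\Big(2I+\frac{\beta^2}{a}\Big)+6\sqrt\delta\,\eta\le\big(2\kappa(1+\delta)+6\sqrt\delta\big)\eta .
\]
Multiplying by $\theta/2$ proves the claim, since $\kappa\delta\le2\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-index}]
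Fix $\delta\in(0,1]$ and $\theta_1>0$, and put $\theta_k=\theta_1(1+\delta)^{1-k}$.
We start from $(p^0,y^0)=(p,y)$.
Given the past, we let $(p^k,y^k)$ be a splitting of $(p^{k-1},y^{k-1})$ provided by Proposition \ref{prop-exist} at scale $\theta_k$.
Every stage has finitely many outcomes, and $(p^k,y^k)$ is $\theta_k$-stable for $k\ge1$.
Set
\[
\Delta_k=\E[W(p^{k-1},y^{k-1})-W(p^k,y^k)].
\]
These numbers are nonnegative by \eqref{eq-opt}.
As $W\ge0$, their sum is at most $W(p,y)$.

We use the notation of Lemma \ref{lem-sum}, with $\lambda_1=\theta_1$ and $\lambda_k=\theta_{k-1}$ for $k\ge2$.
For $k\ge2$, we apply Lemma \ref{lem-step} conditionally on the past and take expectations:
\[
\lambda_kI_k+\frac{Q_k}{2\lambda_k}\le(\kappa+5\sqrt\delta)\Delta_k .
\]

The first stage needs a separate estimate, because $(p,y)$ may not be stable.
Let $R=\max_i|y_i|$, and let $V_1$ be the quantity $V$ of this stage.
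Since
\[
M^1-M^0=\bar y(p^1)-\bar y(p)+\sum_ip_i^1(y_i^1-y_i),
\]
we have $Q_1\le8R^2+2V_1$.
Using \eqref{eq-opt} and $1<2a<\kappa$, we get
\[
\theta_1I_1+\frac{Q_1}{2\theta_1}\le2a\Big(\theta_1I_1+\frac{V_1}{2a\theta_1}\Big)+\frac{4R^2}{\theta_1}\le\kappa\Delta_1+\frac{4R^2}{\theta_1}.
\]

Lemma \ref{lem-sum}, together with \eqref{eq-var} for the last configuration, now yields
\[
\sum_ip_i\la x_i,y_i\ra\le(\kappa+5\sqrt\delta)W(p,y)+\frac{4R^2}{\theta_1}+\theta_n\sqrt{2\log N}\,\max_i|x_i| .
\]
We conclude by letting $n\to\infty$, then $\theta_1\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A convex function on $\R^d$ is the increasing limit of maxima of finitely many affine functions.
Both $X$ and $G$ are integrable.
By monotone convergence, it suffices to treat
\[
F(z)=\max_{1\le i\le N}\{\la y_i,z\ra+c_i\}.
\]
Let $J$ be the first index at which the maximum is attained for $z=X$, and let $p$ be its law.
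Put $x_i=\E[X\,|\,J=i]$ for $i\in\supp p$, and $x_i=0$ otherwise.
Conditional Jensen's inequality shows that \eqref{eq-xsg} holds.
By Theorem \ref{thm-index},
\[
\E[F(X)]=\sum_ip_i\la x_i,y_i\ra+\sum_ip_ic_i\le\kappa W(p,y)+\sum_ip_ic_i .
\]
We test \eqref{eq-W} with $\varphi_i=-c_i/\kappa$.
For this choice, $\kappa f_{y,\varphi}(z)\le F(\kappa z)+\kappa\varepsilon\log N$, so that
\[
\kappa W(p,y)\le\E[F(\kappa G)]+\kappa\varepsilon\log N-\sum_ip_ic_i .
\]
Adding the two inequalities and letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Auxiliary proofs}\label{sec-aux}

\begin{proof}[Proof of Lemma \ref{lem-W}]
Let $L(y,\varphi)=\E[f_{y,\varphi}(G)]+\sum_ip_i\varphi_i$.
For each $i\in S$ we have $f_{y,\varphi}(z)\ge\la y_i,z\ra-\varphi_i$.
Hence
\begin{equation}\label{eq-coercive}
L(y,\varphi)\ge\sum_{i\in S}p_i\Big(\varphi_i-\min_{j\in S}\varphi_j\Big)\ge0 .
\end{equation}
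Also, $f_{y+e,\varphi}(z)=f_{y,\varphi}(z)+\la e,z\ra$, and $G$ is centred.
This proves (i).

The function $L$ is smooth and jointly convex.
It does not change when a constant is added to all the $\varphi_i$.
By \eqref{eq-coercive}, it is coercive in $\varphi$ modulo constants.
Its derivative in $\varphi_i$ is $p_i-\E[\pi_i(G)]$, and (ii) follows.

Finally, removing the indices outside $\supp q$ from the sum defining $f_{y',\varphi}$ can only decrease this function.
This gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exist}]
We regard $\Phi_\theta$ as a function of $\zeta=(p_i,m_i)_i$, where $m_i=p_iy_i$.
We set it equal to $+\infty$ at points which do not represent a configuration.
It is bounded below and has superlinear growth, since
\begin{equation}\label{eq-growth}
\Phi_\theta\ge-\theta\log N+\frac1{2a\theta}\sum_i|m_i|^2 .
\end{equation}

We first show that $\Phi_\theta$ is lower semicontinuous.
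The function $L$ above is jointly convex, and at a minimizing $\varphi$ its gradient is $((p_ig_i)_i,0)$.
H\"older's inequality gives $|p_ig_i|\le Cp_i^{3/4}$, where $C=\E[|G|^4]^{1/4}$.
Therefore
\begin{equation}\label{eq-lip}
W(p,y')\ge W(p,y)-C\sum_ip_i^{3/4}|y_i'-y_i| .
\end{equation}
Moreover, the infimum in \eqref{eq-W} is unchanged if we allow $\varphi\in\R^N$ and sum over all indices, as one sees by sending $\varphi_i\to\infty$ for $i\notin S$.
Thus $W(\cdot,y)$ is an infimum of affine functions, and it is concave.

Now let $(p^n,m^n)\to(p,m)$, with $\Phi_\theta$ bounded along the sequence.
Then $p_i^n|y_i^n|^2$ is bounded, so $m_i=0$ whenever $p_i=0$.
Put $y_i=m_i/p_i$ on $\supp p$, and $y_i=0$ elsewhere.
In both cases, $(p_i^n)^{3/4}|y_i^n-y_i|\to0$.
We can write $p^n=(1-t_n)p+t_nr^n$, with probability vectors $r^n$ and numbers $t_n\in[0,1]$ tending to zero.
By \eqref{eq-lip}, concavity and $W\ge0$,
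\[
W(p^n,y^n)\ge W(p^n,y)-o(1)\ge(1-t_n)W(p,y)-o(1).
\]
The entropy term is continuous, and the quadratic term is lower semicontinuous.
Hence $\Phi_\theta$ is lower semicontinuous.

We now minimize $\E[\Phi_\theta(q,y')]$ over the splittings of a given configuration.
By Carath\'eodory's theorem, there is a minimizing sequence in which each splitting has a fixed number of values $\zeta_j^n$, with probabilities $s_j^n$.
Along a subsequence, $s_j^n\to s_j$ for each $j$.
By \eqref{eq-growth}, the numbers $s_j^n|\zeta_j^n|^2$ are bounded.
If $s_j>0$, we may therefore assume that $\zeta_j^n$ converges.
If $s_j=0$, then $s_j^n\zeta_j^n\to0$ and $\liminf_ns_j^n\Phi_\theta(\zeta_j^n)\ge0$.
The limits with $s_j>0$ thus form a splitting, and it is a minimizer by lower semicontinuity.

Each value of this splitting is $\theta$-stable, since otherwise splitting it further would lower the minimum.
Comparing the minimizer with the trivial splitting, and using \eqref{eq-Phi}, we obtain \eqref{eq-opt}.
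\end{proof}

\end{document}
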